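\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}

\title{Measurement of time--varying MIMO channels\\ with dependent subchannels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the sharp identifiability threshold for time--varying
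Multiple--Input Multiple--Output (MIMO) channels of bounded spread
whose subchannels obey linear relations. The relations may depend on
delay and Doppler shift in an arbitrary measurable way. A single
number $\rho$ takes the place of the spreading area: one vector of
pilot signals identifies the channel stably if $\rho<1$, and none does
if $\rho>1$. For independent subchannels this reduces to Pfander's
criterion. With $N$ transmit and $M$ receive antennas, dependence can
enlarge the admissible spreading area by the factor $MN$.
\end{abstract}

\section{Introduction}

A receiver can undo the distortion caused by a mobile radio channel
only after measuring it. The usual procedure is to send a known pilot
signal and to compute the channel operator from the response. Whether
this can be done stably depends on what is known about the channel
beforehand.

For Single--Input Single--Output (SISO) channels, the prior knowledge
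is the set $S$ of delays and Doppler shifts that may occur. Kailath
\cite{Kai} and Bello \cite{Bel} predicted that the threshold for
identification is area one. Kozek and Pfander \cite{KP} proved this
for rectangles, and Pfander and Walnut \cite{PW06} for Jordan domains.
More generally, identification is possible for compact $S$ of area
less than one and impossible for open $S$ of area greater than one,
see \cite{PW16}.

A MIMO channel with $N$ transmit and $M$ receive antennas is an
$M\times N$ matrix of SISO channels. Pfander \cite{Pfa} showed that if
their spreading supports are Jordan domains $S_{mn}$, then the
threshold is $\max_m\sum_n\mu(S_{mn})=1$. His theorem treats the
subchannels as unrelated. The antennas of an array, however, see the
same scatterers, and he suggests in \cite{Pfa} that the resulting
dependence should relax the criterion. Lee, Pfander, Pohl and Zhou
\cite{LPPZ18,LPPZ19} studied linear side constraints and showed that
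they can compensate for a spreading support that is too large. We are
not aware of a sharp threshold for dependent subchannels in the
literature.

This paper gives such a threshold. The prior knowledge is a subspace
$V(\lambda)\subseteq\C^{M\times N}$ for each delay--Doppler pair
$\lambda$, which contains the value of the matrix valued spreading
function at $\lambda$. The deciding quantity is
\[
 \rho(V)=\sup_{\{0\}\ne W\subseteq\C^M}\ \frac1{\dim W}
 \int\dim\{X\in V(\lambda):\ \ran X\subseteq W\}\,d\lambda ,
\]
where $W$ runs over subspaces. It compares the number of unknowns
whose effect is confined to $W$ with the number of output signals
available in $W$. The condition $\rho\le1$ is a continuous analogue of
the Rado--Horn condition \cite{Hor,Rad}. We prove that channels of
bounded spread are identifiable if $\rho<1$, and that identification
is impossible if $\rho>1$. The subspaces need only be measurable in
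$\lambda$. After a linear recombination of the received signals, the
stability bounds depend only on $M$, $N$, the size of a square
containing the spread, and the gap $1-\rho$.

The sufficiency proof in \cite{Pfa} handles one receive antenna at a
time and rests on the linear independence of finite Gabor systems
\cite{LPW}. It cannot use relations between different rows of the
channel matrix. We keep the reduction to finite matrices from
\cite{PW06,PW16}, but send well separated bursts of impulses at
generic times. Their responses are analyzed with the stationarity
argument from the theory of secant varieties, due to \AA dlandsvik
\cite{Adl}, Nenashev \cite{Nen}, and Blomenhofer and Casarotti
\cite{BC}, together with a rank estimate for a single burst. A set of
small measure is left over. It is treated by frame selection based on
\cite{MSS}, in the manner of Nitzan, Olevskii and Ulanovskii
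\cite{NOU} and Bownik \cite{Bow}.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results}
contains the results. The two parts of the main theorem are proved in
Sections~\ref{sec:suff} and~\ref{sec:nec}. Two auxiliary proofs are
deferred to the Appendix.

\section{Preliminaries and Notation}\label{sec:prelim}

Lebesgue measure is denoted by $\mu$, and $q=MN$ throughout. The space
$\C^{M\times N}$ carries the inner product
$\langle X,Y\rangle=\tr(Y^*X)$, and $\|\cdot\|_{\rm op}$ is the
operator norm. For $\lambda=(t,\nu)$ and $z=(x,\xi)$ in $\R^2$ we set
\[
 \pi(\lambda)f(y)=e^{2\pi i\nu(y-t)}f(y-t),\qquad
 e_z(\lambda)=e^{2\pi i(\nu x-\xi t)} .
\]
Then $\pi(\lambda)\pi(z)$ is a unimodular multiple of
$\pi(\lambda+z)$, and
\begin{equation}\label{eq:conj}
 \pi(z)^{-1}\pi(\lambda)\pi(z)=e_z(\lambda)\,\pi(\lambda).
\end{equation}

An $M\times N$ matrix $\bm H$ of Hilbert--Schmidt operators on
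$L^2(\R)$ has a unique \emph{spreading function}
$\bm\eta\in L^2(\R^2,\C^{M\times N})$ with
\[
 \bm H=\int\bm\eta(\lambda)\pi(\lambda)\,d\lambda,\qquad
 \|\bm H\|_{HS}=\|\bm\eta\|_{L^2}.
\]
If $\bm\eta$ has bounded support and $\bm f\in\Sc'(\R)^N$ is a vector
of tempered distributions, then $\bm H\bm f\in\Sc'(\R)^M$ is defined
by
\[
 \langle\bm H\bm f,g\rangle
 =\int\bm\eta(\lambda)\,\langle\pi(\lambda)\bm f,g\rangle\,d\lambda
 \in\C^M,\qquad g\in\Sc(\R),
\]
where the pairings are taken componentwise.

\begin{definition}
A \emph{spreading field} $V$ assigns to each $\lambda\in\R^2$ a
subspace $V(\lambda)$ of $\C^{M\times N}$ such that the orthogonal
projection $\Pi(\lambda)$ onto $V(\lambda)$ is measurable in
$\lambda$. It is \emph{bounded} if $V(\lambda)=\{0\}$ outside a
bounded set. We put
\[
 \h_V=\{\bm H:\ \bm\eta(\lambda)\in V(\lambda)
 \text{ for almost every }\lambda\}.
\]
\end{definition}

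By \eqref{eq:conj} and the classical description of doubly invariant
subspaces \cite{Hel}, the classes $\h_V$ are exactly the closed
subspaces that are invariant under all maps
$\bm H\mapsto\pi(z)^{-1}\bm H\pi(z)$. They thus describe all linear
prior knowledge that singles out no origin of time or frequency. This
fact serves only as motivation.

Let $E\subseteq\C^{M\times N}$ be a subspace with orthonormal basis
$X_1,\dots,X_d$, and let $W\subseteq\C^M$ be a subspace. We write
\[
 E_W=\{X\in E:\ \ran X\subseteq W\},\qquad
 \sigma(E)=\sum_{j=1}^dX_jX_j^*\in\C^{M\times M}.
\]
The matrix $\sigma(E)$ does not depend on the basis. It is positive
semidefinite with trace $d\le q$. If $P_W$ is the orthogonal
projection onto $W$, then a basis of $E$ that extends one of $E_W$
shows that
\begin{equation}\label{eq:dimtrace}
 \dim E_W\le\sum_j\|P_WX_j\|^2=\tr\big(P_W\sigma(E)\big).
\end{equation}

\begin{definition}
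The \emph{spreading load} and the \emph{spreading matrix} of $V$ are
\[
 \rho(V)=\sup_{W\ne\{0\}}\frac1{\dim W}\int\dim V(\lambda)_W\,d\lambda,
 \qquad
 \Sigma(V)=\int\sigma(V(\lambda))\,d\lambda .
\]
The latter is used for bounded $V$ only.
\end{definition}

By \eqref{eq:dimtrace} we have $\rho(V)\le\|\Sigma(V)\|_{\rm op}$. For
invertible $G\in\C^{M\times M}$ let $GV$ be the field
$\lambda\mapsto\{GX:X\in V(\lambda)\}$. Then $\rho(GV)=\rho(V)$.

\section{Statement of Results}\label{sec:results}

We use the notion of identifiability from \cite{KP,Pfa}.

\begin{definition}
The class $\h_V$ is \emph{identifiable} with bounds $A,B>0$ if there
is $\bm f\in\Sc'(\R)^N$ such that
\[
 A\|\bm H\|_{HS}\le\|\bm H\bm f\|_{L^2}\le B\|\bm H\|_{HS}
\]
for all $\bm H\in\h_V$ whose spreading function has bounded support.
For bounded $V$ these are all $\bm H\in\h_V$.
\end{definition}

\begin{theorem}\label{thm:main}
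Let $V$ be a spreading field.
\begin{enumerate}
\item If $V$ is bounded and $\rho(V)<1$, then $\h_V$ is identifiable.
\item If $\rho(V)>1$, then $\h_V$ is not identifiable.
\end{enumerate}
\end{theorem}

Part 1 has the following quantitative form.

\begin{theorem}\label{thm:uniform}
Let $V$ be a bounded spreading field.
\begin{enumerate}
\item $\rho(V)=\inf\{\|\Sigma(GV)\|_{\rm op}:\
G\in\C^{M\times M}\text{ invertible}\}$.
\item If $V$ vanishes outside a square of side $R$ and
$\|\Sigma(V)\|_{\rm op}\le\theta<1$, then $\h_V$ is identifiable with
bounds that depend only on $M$, $N$, $R$ and $\theta$.
\end{enumerate}
\end{theorem}

\begin{example}
All sets below are bounded and measurable. In (b)--(d) the field
vanishes outside $S$, and ignoring the relations would give the load
$N\mu(S)$.

(a) \emph{Independent subchannels.} Let $V(\lambda)$ consist of the
matrices with $X_{mn}=0$ whenever $\lambda\notin S_{mn}$. Then
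$\Sigma(V)$ is diagonal with entries $\sum_n\mu(S_{mn})$. Taking the
coordinate axes for $W$ gives $\rho(V)=\max_m\sum_n\mu(S_{mn})$. So
Theorem~\ref{thm:main} contains Theorem 3.2 of \cite{Pfa}.

(b) \emph{Symmetric channels.} Let $M=N$ and $H_{mn}=H_{nm}$. Then
$\sigma(V(\lambda))=\frac{N+1}2I$ on $S$, and $W=\C^M$ shows that
$\rho(V)=\frac{N+1}2\mu(S)$.

(c) \emph{Hankel channels.} Let $H_{mn}$ depend only on $m+n$. If
$\dim W=w<M$, then the linear forms that vanish on $W$ have $M-w$
distinct last nonzero positions. Applied to the $N$ columns, they
impose at least $M-w+N-1$ independent conditions on the $M+N-1$
parameters. Hence $\dim V(\lambda)_W\le w$, and
$\rho(V)=\frac{M+N-1}M\mu(S)$. For $M=N$, area $1/2$ is therefore
admissible however large the arrays are.

(d) \emph{One path for each delay and Doppler shift.} Let
$V(\lambda)=\C\,a(\lambda)b(\lambda)^T$ on $S$, with known nonzero
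vectors $a(\lambda)\in\C^M$ and $b(\lambda)\in\C^N$. Suppose that
$a(\lambda)$ lies in any given hyperplane only on a null set. Then
$\rho(V)=\mu(S)/M$, so the threshold area is $M$ instead of $1/N$.
\end{example}

\begin{corollary}
Let $V$ be bounded and $k\in\N$. There are
$\bm f_1,\dots,\bm f_k\in\Sc'(\R)^N$ for which
$\sum_j\|\bm H\bm f_j\|_{L^2}^2$ is equivalent to $\|\bm H\|_{HS}^2$
on $\h_V$ if $\rho(V)<k$, and there are none if $\rho(V)>k$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the field of block diagonal matrices
${\rm diag}(X,\dots,X)$ with $k$ blocks, $X\in V(\lambda)$. Such a
matrix has its range in $W'\subseteq\C^{kM}$ exactly if
$\ran X\subseteq W$, where $W$ is the largest subspace with
$W^k\subseteq W'$. So this field has load $\rho(V)/k$.
\end{proof}

\begin{remark}
Both outcomes occur when $\rho(V)=1$. The SISO class of the unit
square is identifiable \cite{KP}. On the other hand, let $M=2$, $N=1$,
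and let $V(t,\nu)=\C\,(1,\min\{t,0\})^T$ on $[-1,1]\times[0,1]$ and
$V=\{0\}$ elsewhere. Then $\rho(V)=1$. Suppose that $f$ identifies
$\h_V$ with bounds $A,B$. The first output shows that
$\|Hf\|_{L^2}\le\sqrt2B\|H\|_{HS}$ for every scalar $H$ spread in this
rectangle. If $H$ is spread in $[-s,1]\times[0,1]$, we apply this bound
to the second output and obtain
$\|Hf\|_{L^2}\ge(A-\sqrt2Bs)\|H\|_{HS}$. For small $s>0$ this
contradicts Theorem~\ref{thm:main}, part 2.

We do not classify the identifiable fields of load one. We also leave
open whether boundedness, which \cite{Pfa} assumes as well, can be
dropped from part 1. The bounds in Theorem~\ref{thm:uniform} come from
a compactness argument and are not explicit.
\end{remark}

\section{Proof of Theorem 3.2, part \textit{1}}\label{sec:suff}

The core of the proof is a statement about finite matrices. Fix
$J,K,L\in\N$ with $J\le L$ and distinct nonzero numbers
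$\zeta_0,\dots,\zeta_{K-1}$. We consider arrays $u=(u_{jk})$ of
$M\times N$ matrices, with delay index $0\le j<J$ and Doppler index
$0\le k<K$. A \emph{burst} is a pair $p=(z,c)$ with $z\in\C$ and
$c=(c_0,\dots,c_{L-1})\in(\C^N)^L$. Its response to $u$ is
\begin{equation}\label{eq:burst}
 (\Gamma_pu)_r=\sum_{l+j=r}\ \sum_{k=0}^{K-1}
 z^k\zeta_k^{\,l}\,u_{jk}c_l\in\C^M,\qquad 0\le r\le L+J-2 .
\end{equation}
For a space $U$ of arrays let $\rk U=\max_p\dim\Gamma_pU$. Taking
$c=(c_0,0,\dots,0)$ and varying $z$ and $c_0$ shows that $\rk U\ge1$
if $U\ne\{0\}$. We call $U$ \emph{graded} if
$U=\bigoplus_{j,k}U_{jk}$ with subspaces
$U_{jk}\subseteq\C^{M\times N}$, and we then put
$U_W=\bigoplus_{j,k}(U_{jk})_W$.

\begin{theorem}\label{thm:finite}
Let $0<\eps<1$, let $\kappa_0\in\N$ satisfy $\eps\kappa_0\ge2q^2JL$,
and set $\kappa=\kappa_0+2ML$. Let $U$ be graded, and suppose that for
every nonzero subspace $W\subseteq\C^M$
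\begin{equation}\label{eq:hall}
 \dim U_W<(1-\eps)\Big(\kappa_0(L-J)-\frac{2q^2K}\eps\Big)\dim W .
\end{equation}
Then $u\mapsto(\Gamma_{p_1}u,\dots,\Gamma_{p_\kappa}u)$ is injective
on $U$ for all $(p_1,\dots,p_\kappa)$ outside the zero set of a
nonzero polynomial.
\end{theorem}

We need two lemmas. The first adapts the stationarity lemma of
\cite{Adl,Nen,BC}.

\begin{lemma}\label{lem:stat}
If $U$ is graded and the conclusion of Theorem~\ref{thm:finite} fails,
then there is a nonzero graded $U'\subseteq U$ with
$\dim U'\ge\kappa_0\rk U'$.
\end{lemma}

\begin{proof}
The minors of the map in question are polynomials in the bursts. So
the map is injective for no choice of $\kappa$ bursts. Let
$p_0,p_1,\dots$ be independent standard complex Gaussian vectors. For
a finite index set $I$ put
$\mathcal N_I=U\cap\bigcap_{b\in I}\ker\Gamma_{p_b}$. A polynomial
matrix has its maximal rank almost everywhere. Hence there are
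nonrandom numbers $2ML\ge d_0\ge d_1\ge\dots$ such that, almost surely,
\[
 \dim\Gamma_{p_b}\mathcal N_I=\rk\mathcal N_I=d_{|I|}
 \qquad\text{whenever }b\notin I .
\]
By assumption $d_\kappa\ge1$. Among the $2ML+1$ numbers
$d_{\kappa_0},\dots,d_\kappa$ two consecutive ones must agree, say
$d_s=d_{s+1}=d\ge1$.

Let $I=\{1,\dots,s+1\}$ and
$\mathcal X=\sum_{b\in I}\mathcal N_{I\setminus\{b\}}$. Each space
$\Gamma_{p_0}\mathcal N_{I\setminus\{b\}}$ contains
$\Gamma_{p_0}\mathcal N_I$ and has the same dimension $d$, so
$\dim\Gamma_{p_0}\mathcal X=d$. Since $p_0$ is independent of
$\mathcal X$, we get $\rk\mathcal X=d$ almost surely. Moreover, the map
$(\Gamma_{p_b})_{b\in I}$ sends $\mathcal N_{I\setminus\{b\}}$ onto a
$d$--dimensional subspace of its $b$th coordinate space. Thus
$\dim\mathcal X\ge(s+1)d\ge\kappa_0d$. Fix one such $\mathcal X$.

It remains to pass to a graded space. For $w\ne0$ let
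$(\mathcal T_wu)_{jk}=w^{j+Jk}u_{jk}$. By \eqref{eq:burst},
\[
 (\Gamma_{(z,c)}\mathcal T_wu)_r=w^r(\Gamma_{(w^Jz,c')}u)_r,
 \qquad c_l'=w^{-l}c_l,
\]
so $\rk\mathcal T_w\mathcal X=d$. The exponents $j+Jk$ are distinct.
Call the nonzero component of an array with the least exponent its
initial term. Gaussian elimination gives a basis of $\mathcal X$ whose
initial terms are linearly independent. Their span $U'$ is a graded
subspace of $U$ with $\dim U'=\dim\mathcal X$. After rescaling, the
images of the basis vectors under $\mathcal T_w$ converge to their
initial terms as $w\to0$. Rank cannot increase in a limit, so
$\rk U'\le d$.
\end{proof}

\begin{lemma}\label{lem:row}
Let $E_0,\dots,E_{K-1}\subseteq\C^q$ be subspaces and let
$I\subseteq\{0,\dots,L-1\}$. For $l\in I$ let $\alpha_l$ be a linear
form on $\C^q$ that is nonzero on $E_k$ for at least $qL$ values of
$k$. Then the forms
\[
 \psi_l(x)=\sum_k\zeta_k^{\,l}\,\alpha_l(x_k),\qquad l\in I,
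\]
on $\bigoplus_kE_k$ span a space of dimension at least $|I|/q$.
\end{lemma}

\begin{proof}
To a relation $\sum_l\beta_l\psi_l=0$ we attach the row vector of
polynomials $P_\beta(\zeta)=\sum_l\beta_l\zeta^l\alpha_l$. Then
$P_\beta(\zeta_k)$ vanishes on $E_k$ for every $k$. Let $\mathcal L$ be
the span of all $P_\beta$ over the field $\C(\zeta)$, and choose a
basis $P_1,\dots,P_s$ of $\mathcal L$ among them.

No $\alpha_l$ lies in $\mathcal L$. Otherwise Cramer's rule would give
$\Delta\alpha_l=\sum_jQ_jP_j$, with polynomials $Q_j$ and a nonzero
$s\times s$ minor $\Delta$ of $(P_1,\dots,P_s)$. Then $\alpha_l$ would
vanish on $E_k$ whenever $\Delta(\zeta_k)\ne0$. This is impossible
because $\deg\Delta<qL$.

As $\C(\zeta)$ is infinite, there is therefore a vector
$a\in\C[\zeta]^q$ that is annihilated by $\mathcal L$ and by none of
the $\alpha_l$. The nonzero polynomials $\alpha_l(a)$ lie in a complex
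vector space of dimension at most $q$, so they have at most $q$
distinct degrees. Choose $I'\subseteq I$ with $|I'|\ge|I|/q$ on which
the degree is constant. The polynomials $\zeta^l\alpha_l(a)$,
$l\in I'$, have distinct degrees. Every relation satisfies
$\sum_l\beta_l\zeta^l\alpha_l(a)=0$, so no nontrivial relation is
supported in $I'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that the conclusion fails, and take $U'$ from
Lemma~\ref{lem:stat}. Put $\vartheta=\eps\dim U'/M$. Since
$\dim U'\ge\kappa_0$, we have $\vartheta\ge2NqJL$. Choose a subspace
$W\subseteq\C^M$ that maximizes $\dim U'_W-\vartheta\dim W$, and write
$U''=U'_W$. Comparison with $\C^M$ gives
\begin{equation}\label{eq:most}
 \dim U''\ge(1-\eps)\dim U',
\end{equation}
so $W\ne\{0\}$. Comparison with the hyperplanes of $W$ gives
\begin{equation}\label{eq:hyper}
 \sum_{j,k}\dim\big(wU''_{jk}\big)=\dim U''-\dim U''_{\ker w}
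 \ge\vartheta\qquad\text{for all }w\in W^*\setminus\{0\}.
\end{equation}
We show that one burst already maps $U''$ onto most of $W^{L+J-1}$.

Choose $c$ so that $d=\dim\Gamma_{(1,c)}U''$ is maximal. Then
$\kappa_0d\le\dim U'$. Let $\mathcal G$ be the space of all
$g=(g_r)\in(W^*)^{L+J-1}$ that vanish on $\Gamma_{(1,c)}U''$. We use a
familiar property of a matrix of maximal rank in a linear space of
matrices \cite{Fla}. If $g\in\mathcal G$ and
$u\in U''\cap\ker\Gamma_{(1,c)}$, then $g(\Gamma_{(1,c')}u)=0$ for
every $c'$. Indeed, in suitable bases $\Gamma_{(1,c+sc')}$ has a minor
of size $d+1$ equal to $s\,g(\Gamma_{(1,c')}u)+O(s^2)$, and this minor
vanishes for all $s$. Consequently,
\begin{equation}\label{eq:span}
 \dim{\rm span}\big\{g\circ\Gamma_{(1,c')}|_{U''}:\
 g\in\mathcal G,\ c'\in(\C^N)^L\big\}\le d .
\end{equation}

Let $\mathcal R$ be the set of those $r\in\{J-1,\dots,L-1\}$ for which
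some $g^r\in\mathcal G$ has its last nonzero entry in position $r$.
Call this entry $w_r$. Each last position accounts for at most
$\dim W$ dimensions of $\mathcal G$, so
\begin{equation}\label{eq:dlow}
 d\ge(L-J-|\mathcal R|)\dim W .
\end{equation}

For $r\in\mathcal R$, call $(r,j)$ \emph{rich} if
$w_rU''_{jk}\ne\{0\}$ for at least $qL$ values of $k$. By
\eqref{eq:hyper}, at least $\vartheta/N$ pairs $(j,k)$ satisfy
$w_rU''_{jk}\ne\{0\}$. At most $qLJ\le\vartheta/(2N)$ of them have
$(r,j)$ not rich. So each $r\in\mathcal R$ belongs to at least
$\vartheta/(2NK)$ rich pairs.

Choose $a\in\C^N$ such that $w_rU''_{jk}a\ne\{0\}$ whenever
$w_rU''_{jk}\ne\{0\}$. For a rich pair $(r,j)$ let $c'$ have the entry
$a$ in position $l=r-j$ and zeros elsewhere. The form
$g^r\circ\Gamma_{(1,c')}$ does not involve the components with delay
index greater than $j$. On the components with delay index $j$ it
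equals $\sum_k\zeta_k^{\,l}w_r(u_{jk}a)$. Apply Lemma~\ref{lem:row} for
each fixed $j$, with $\alpha_l(X)=w_{l+j}(Xa)$. The system is
triangular in $j$, so the resulting lower bounds add up, and
\eqref{eq:span} gives
\[
 d\ge\frac{|\mathcal R|\,\vartheta}{2NKq},\qquad\text{hence}\qquad
 |\mathcal R|\le\frac{2q^2Kd}{\eps\dim U'}\le\frac{2q^2K}{\eps\kappa_0}.
\]
Together with \eqref{eq:most} and \eqref{eq:dlow}, this yields
\[
 \dim U_W\ge\dim U''\ge(1-\eps)\kappa_0d
 \ge(1-\eps)\Big(\kappa_0(L-J)-\frac{2q^2K}\eps\Big)\dim W,
\]
which contradicts \eqref{eq:hall}.
\end{proof}

The bursts will determine the spreading function outside a set of
small measure. The next lemma, proved in the Appendix, deals with such
a set during the pauses between the bursts.

\begin{lemma}\label{lem:small}
Let $R\ge1$, $\Omega=[0,R)^2$, $R'=R+2$ and $Q_1\ge R'$. There are
$\delta,A_2,B_2>0$, depending only on $R$ and $Q_1$, with the following
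property. For every $Q\in[R',Q_1]$ and every measurable
$D\subseteq\Omega$ with $\mu(D)\le\delta$ there is $f\in\Sc'(\R)$ such
that for each scalar $H$ whose spreading function $\eta$ vanishes
outside $\Omega$:
\begin{enumerate}
\item $Hf$ vanishes outside $Q\Z+[0,R']$, and
$\|Hf\|_{L^2}\le B_2\|H\|_{HS}$;
\item $\|Hf\|_{L^2}\ge A_2\|H\|_{HS}$ if $\eta$ vanishes outside $D$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}, part 2]
Passing from $\bm H$ to $\bm H\pi(\lambda_0)$ translates the field and
does not affect the bounds. So we may assume that $R\in\N$ and that
$V$ vanishes outside $\Omega=[0,R)^2$.

\medskip\noindent\emph{Step 1: parameters.}
All choices in this step depend only on $M,N,R,\theta$. Choose
$\eps\in(0,\frac13)$ with
$(\theta+\eps)(1+\eps)^2<(1-\eps)(1-3\eps)$. Choose $\Lambda\in\N$ so
large that
\[
 Q_0=\Lambda+2R+1+NR'\qquad\text{satisfies}\qquad
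 \Lambda-2R\ge(1-\eps)Q_0 .
\]
Take $\delta$ from Lemma~\ref{lem:small} with $Q_1=2Q_0$, and put
$\gamma=\delta/(8R^2)$. Choose $a_0\in\N$ with $4q^2R\le\eps^2a_0$ and
$8q^2R^3\le\gamma\eps^4a_0$. Set $J=2Ra_0$ and $L=\Lambda a_0$. Then
choose $\kappa_0\ge2q^2JL/\eps$ so large that $\kappa=\kappa_0+2ML$
satisfies $\kappa_0\ge(1-\eps)\kappa$, and set $K=2R\kappa Q_0$.

The impulse spacing $\tau$, the burst spacing $Q$ and the period $P$
will satisfy
\begin{equation}\label{eq:range}
 a_0\le1/\tau\le(1+\eps)a_0,\qquad Q_0\le Q\le(1+\eps)Q_0,\qquad
 P=\kappa Q .
\end{equation}
In this range $J\tau$ and $K/P$ lie in $[R,2R]$, and the numbers
$\zeta_k=e^{2\pi ik\tau/P}$, $0\le k<K$, are distinct. Call a graded
space $U$ \emph{good} if
\[
 \Big\|\frac\tau P\sum_{j,k}\sigma(U_{jk})\Big\|_{\rm op}\le\theta+\eps .
\]
By \eqref{eq:dimtrace}, a good space has
$\dim U_W\le(\theta+\eps)(1+\eps)^2\kappa Q_0a_0\dim W$. Our choices
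also give
\[
 \kappa_0(L-J)-\frac{2q^2K}\eps
 \ge\big((1-\eps)^2-\eps\big)\kappa Q_0a_0\ge(1-3\eps)\kappa Q_0a_0 .
\]
So every good space satisfies \eqref{eq:hall}.

\medskip\noindent\emph{Step 2: choice of the lattice.}
For $\omega\in\mathcal F=[0,\tau)\times[0,1/P)$ let $U(\omega)$ be the
graded space with components $V(\omega+(j\tau,k/P))$. We average over
lattices, as in Nazarov's random periodization \cite{Naz}. Let
$F(\lambda)=\sigma(V(\lambda))$. By Parseval's identity,
\begin{equation}\label{eq:var}
 \frac1{\mu(\mathcal F)}\int_{\mathcal F}
 \Big\|\frac\tau P\sum_{j,k}F\big(\omega+(j\tau,k/P)\big)-\Sigma(V)\Big\|^2
 d\omega=\sum_{(j,k)\in\Z^2\setminus\{0\}}\|\widehat F(j/\tau,kP)\|^2 .
\end{equation}
Since $\|F(\lambda)\|\le q$, the function $\widehat F$ and its
restrictions to the two axes have squared $L^2$ norms at most
$q^2R^3$. For $\phi\ge0$ and $a>0$ we have
\[
 \frac1{\eps a}\int_a^{(1+\eps)a}\sum_{j\ne0}\phi(js)\,ds
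 \le\frac2{\eps a}\int_\R\phi ,
\]
because $\sum_{y\le j\le2y}1/j\le2$ for $y>0$. Apply this in both
variables, and note that $\kappa Q_0\ge a_0$. The average of
\eqref{eq:var} over $1/\tau$ and $P$ in the range \eqref{eq:range} is
then at most $8q^2R^3/(\eps^2a_0)\le\gamma\eps^2$. Fix $\tau$ and $P$
for which \eqref{eq:var} is at most $\gamma\eps^2$. By Chebyshev's
inequality, $U(\omega)$ is good outside a set of measure at most
$\gamma\mu(\mathcal F)$.

\medskip\noindent\emph{Step 3: choice of the bursts.}
For $b=1,\dots,\kappa$ choose $y_b$ uniformly in $[0,1]$ and the
entries of $c_b\in(\C^N)^L$ uniformly on the unit circle, all
independently. Put $x_b=bQ+NR'+y_b$ and $p_b=(e^{2\pi ix_b/P},c_b)$.
Let $s(U)$ be the largest $s\in[0,1]$ with
\[
 \sum_b\|\Gamma_{p_b}u\|^2\ge s^2\|u\|^2,\qquad u\in U .
\]
The coordinates of the bursts are independent and have no atoms. By
Theorem~\ref{thm:finite}, $s(U)>0$ almost surely for each good $U$.

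The triples $(\tau,Q,U)$ with \eqref{eq:range} and $U$ good form a
compact set. On it, the continuous functions
$\mathbb E\max\{1-s(U)/a,0\}$ decrease to zero pointwise as
$a\downarrow0$, hence uniformly by Dini's theorem. So there is
$s_0>0$, depending only on $M,N,R,\theta$, with
$\mathbb P(s(U)<s_0)\le\gamma$ for all these triples. By Step 2 and
Fubini's theorem, we can fix the bursts so that
$\mathcal B=\{\omega\in\mathcal F:s(U(\omega))<s_0\}$ has measure at
most $2\gamma\mu(\mathcal F)$. The set
\[
 D=\Omega\cap\big(\mathcal B+\tau\Z\times P^{-1}\Z\big)
\]
then has measure at most $2\gamma JK\tau/P\le8R^2\gamma=\delta$.

\medskip\noindent\emph{Step 4: the response to the bursts.}
Define
\[
 \bm f'=\sum_{m\in\Z}\ \sum_{b=1}^\kappa\ \sum_{l=0}^{L-1}
 c_{b,l}\,\delta_{mP+x_b+l\tau}.
\]
Let $\bm H\in\h_V$. For $c\in\C^N$ we have
$\bm H(c\,\delta_y)(y+t)=\int\bm\eta(t,\nu)c\,e^{2\pi i\nu y}\,d\nu$.
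So the response to the burst $(m,b)$ vanishes outside
\[
 mP+x_b+[0,(L+J-1)\tau)\ \subseteq\ (m\kappa+b)Q+[NR',Q).
\]
These intervals are disjoint. For $\omega=(t,\nu)\in\mathcal F$ put
\[
 u_{jk}(\omega)=e^{-2\pi i\nu j\tau}\,\bm\eta(t+j\tau,\nu+k/P).
\]
Then $u(\omega)\in U(\omega)$ almost everywhere, and
$\int_{\mathcal F}\|u(\omega)\|^2d\omega=\|\bm H\|_{HS}^2$. Splitting
the integral over $\nu$ into intervals of length $1/P$ gives, for
almost every $t\in[0,\tau)$ and $0\le r\le L+J-2$,
\[
 \bm H\bm f'(mP+x_b+r\tau+t)=\int_0^{1/P}
 e^{2\pi i\nu(mP+x_b+r\tau)}\big(\Gamma_{p_b}u(t,\nu)\big)_r\,d\nu .
\]
Parseval's identity in $m$ now yields
\[
 \|\bm H\bm f'\|_{L^2}^2
 =\frac1P\int_{\mathcal F}\sum_b\|\Gamma_{p_b}u(\omega)\|^2\,d\omega .
\]
Write $\bm H=\bm H_1+\bm H_2$, where $\bm H_2$ has the spreading
function $\mathbf 1_D\bm\eta$. We obtain
\begin{equation}\label{eq:first}
 A_1\|\bm H_1\|_{HS}\le\|\bm H\bm f'\|_{L^2}\le B_1\|\bm H\|_{HS},
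\end{equation}
with $A_1=s_0(2\kappa Q_0)^{-1/2}$ and a constant $B_1$ that depends
only on the parameters of Step 1.

\medskip\noindent\emph{Step 5: the set $D$.}
Take $f$ from Lemma~\ref{lem:small} for $Q$ and $D$. Let $\bm f''$ have
the components $f_n''=\pi((n-1)R',0)f$, $n=1,\dots,N$. By
\eqref{eq:conj}, the estimates of the lemma hold for each $f''_n$, and
the response to $f_n''$ vanishes outside $Q\Z+[(n-1)R',nR']$. Up to
null sets, these $N$ sets are disjoint from each other and from the
intervals in Step 4. Hence $\bm f=\bm f'+\bm f''$ satisfies
\[
 \|\bm H\bm f\|_{L^2}^2
 =\|\bm H\bm f'\|_{L^2}^2+\|\bm H\bm f''\|_{L^2}^2 ,
\]
and
\[
 A_2\|\bm H_2\|_{HS}-B_2\|\bm H_1\|_{HS}
 \le\|\bm H\bm f''\|_{L^2}\le B_2\|\bm H\|_{HS}.
\]
With \eqref{eq:first}, this gives the upper bound $B_1+B_2$ and
\[
 \|\bm H\|_{HS}\le\Big(\frac1{A_1}+\frac1{A_2}+\frac{B_2}{A_1A_2}\Big)
 \|\bm H\bm f\|_{L^2}. \qedhere
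\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Part 1 of Theorem~\ref{thm:uniform}, which is proved in the Appendix,
provides an invertible $G$ with $\|\Sigma(GV)\|_{\rm op}<1$. By part 2,
some $\bm f$ identifies $\h_{GV}=\{G\bm H:\bm H\in\h_V\}$. Since
$(G\bm H)\bm f=G(\bm H\bm f)$, the same $\bm f$ identifies $\h_V$.
\end{proof}

\section{Proof of Theorem 3.2, part \textit{2}}\label{sec:nec}

Suppose that $\rho(V)>1$ and that $\bm f$ identifies $\h_V$ with bounds
$A,B$. There are $W$ and $R$ with
$\int_{|\lambda|\le R}\dim V(\lambda)_W\,d\lambda>\dim W$. Subclasses
of $\h_V$ are identifiable, and $W$ can be identified with
$\C^{\dim W}$. So we may assume that $V(\lambda)=\{0\}$ for
$|\lambda|>R$ and that
\[
 d=\int\dim V(\lambda)\,d\lambda>M .
\]
The class $\h_V$ may contain no nonzero operator with a continuous
spreading function, so the test operators of \cite{Pfa} are not
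available. Instead we compare two continuous frames, following the
approach of Nitzan and Olevskii \cite{NO} to Landau's density theorem
\cite{Lan}.

We identify operators with their spreading functions and write
$\Phi\bm\eta=\bm H\bm f$. Let $\epsilon_1,\dots,\epsilon_M$ be the
standard basis of $\C^M$, and let $E_1,\dots,E_q$ be an orthonormal
basis of $\C^{M\times N}$. For $g\in\Sc(\R)$ and $z,w\in\R^2$ put
\[
 F_{g,z}(\lambda)=\langle\pi(\lambda)\pi(z)^{-1}\bm f,g\rangle\in\C^N,
 \qquad
 \varphi_{z,m}=\Phi^*\big(\epsilon_m\,\pi(z)g\big),\qquad
 k_{w,\alpha}=\overline{e_w}\,\Pi E_\alpha .
\]
By \eqref{eq:conj},
\begin{equation}\label{eq:phi}
 \varphi_{z,m}(\lambda)=\overline{e_z(\lambda)}\;
 \Pi(\lambda)\big[\epsilon_mF_{g,z}(\lambda)^*\big].
\end{equation}

\begin{lemma}\label{lem:env}
For each $g\in\Sc(\R)$ there is $\Theta\in L^2(\R^2)$ with
$|\langle\varphi_{z,m},k_{w,\alpha}\rangle|\le\Theta(w-z)$ for all
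$z,w,m,\alpha$.
\end{lemma}

\begin{proof}
For $a\in\C^N$ let
$|a|_\lambda^2=\sum_m\|\Pi(\lambda)[\epsilon_ma^*]\|^2
=\sum_j\|X_j(\lambda)a\|^2$, where the $X_j(\lambda)$ form an
orthonormal basis of $V(\lambda)$. The null space $\mathcal N$ of the
quadratic form $a\mapsto\int|a|_\lambda^2\,d\lambda$ is annihilated by
almost every $V(\lambda)$. So projecting the values of $\bm f$ onto
$\mathcal N^\perp$ does not change $\Phi$, and we may assume that all
$F_{g,z}$ take values in $\mathcal N^\perp$. On this space the form is
positive definite.

The upper bound and \eqref{eq:phi} give
\[
 \int|F_{g,z}(\lambda)|_\lambda^2\,d\lambda\le MB^2\|g\|_{L^2}^2,
 \qquad z\in\R^2 .
\]
Here $F_{g,z}(\lambda)$ is a unimodular multiple of
$F_{g,0}(\lambda-z)$. Integrate over $z$ in a disc of radius $R+1$ and
use Fubini's theorem. It follows that the integrals of $\|F_{g,0}\|^2$
over discs of radius one are uniformly bounded. This holds for every
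$g\in\Sc(\R)$.

Each derivative of $F_{g,z}$ in $\lambda$ is a finite sum of
polynomials in $\lambda$ times functions $F_{\tilde g,z}$, where the
polynomials and the $\tilde g\in\Sc(\R)$ do not depend on $z$. Let
$\chi\in C_c^\infty(\R^2)$ equal one for $|\lambda|\le R$. Then each
derivative of $\chi F_{g,z}$ is bounded in $L^1$, uniformly in $z$.
Hence the Fourier transform of $\chi F_{g,z}$ is bounded by
$C(1+|\cdot|)^{-3}\in L^1(\R^2)$, with $C$ independent of $z$. Finally,
\[
 \langle\varphi_{z,m},k_{w,\alpha}\rangle=\int e_{w-z}(\lambda)\,
 \big\langle\epsilon_m(\chi F_{g,z})(\lambda)^*,\Pi(\lambda)E_\alpha
 \big\rangle\,d\lambda ,
\]
and the entries of $\Pi$ are in $L^2(\R^2)$. The convolution theorem
and $L^1*L^2\subseteq L^2$ give $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Fix $g\in\Sc(\R)$ with $\|g\|_{L^2}=1$. Plancherel's theorem and the
isometry property of the short--time Fourier transform \cite{Gro} give,
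for $\bm\eta\in\h_V$,
\begin{equation}\label{eq:frames}
 \sum_\alpha\int|\langle\bm\eta,k_{w,\alpha}\rangle|^2dw=\|\bm\eta\|^2,
 \qquad
 \sum_m\int|\langle\bm\eta,\varphi_{z,m}\rangle|^2dz=\|\Phi\bm\eta\|^2 .
\end{equation}
Let $\tilde\varphi_{z,m}=(\Phi^*\Phi)^{-1}\varphi_{z,m}$. Then
\begin{equation}\label{eq:dual}
 \|\tilde\varphi_{z,m}\|\le A^{-1},\qquad
 \sum_m\int|\langle\bm\eta,\tilde\varphi_{z,m}\rangle|^2dz
 \le A^{-2}\|\bm\eta\|^2 .
\end{equation}
Also $0\le\langle\varphi_{z,m},\tilde\varphi_{z,m}\rangle\le1$, because
$\Phi(\Phi^*\Phi)^{-1}\Phi^*$ is an orthogonal projection. Put
\[
 \mathcal K(z,w)=\sum_{m,\alpha}\langle\varphi_{z,m},k_{w,\alpha}\rangle
 \langle k_{w,\alpha},\tilde\varphi_{z,m}\rangle .
\]
Polarizing \eqref{eq:frames}, we find
\[
 \int\mathcal K(z,w)\,dw
 =\sum_m\langle\varphi_{z,m},\tilde\varphi_{z,m}\rangle\le M,\qquad
 \int\mathcal K(z,w)\,dz=\sum_\alpha\|k_{w,\alpha}\|^2=d .
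\]
By Lemma~\ref{lem:env}, \eqref{eq:frames}, \eqref{eq:dual} and the
Cauchy--Schwarz inequality, the integral of $|\mathcal K(z,w)|$ over
$|z-w|>s$, in either variable, is at most
\[
 \beta(s)=C\Big(\int_{|v|>s}\Theta(v)^2\,dv\Big)^{1/2},
\]
with $C$ independent of the other variable. The function $\beta$ is
bounded and tends to zero at infinity. Let $D_r$ be the disc of radius
$r$ about the origin. Computing $\int_{D_r}\int_{D_r}\mathcal K$ in both
orders gives
\[
 d\,\mu(D_r)\le M\mu(D_r)+2\int_{D_r}\beta(r-|z|)\,dz .
\]
The last integral is $o(r^2)$ as $r\to\infty$. Hence $d\le M$, a
contradiction.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}, part 1]
We know that $\rho(V)=\rho(GV)\le\|\Sigma(GV)\|_{\rm op}$. For the
converse fix $\theta>\rho(V)$. We use the variational method known from
radial isotropic position and operator scaling \cite{Bar,Gur}. For a
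positive definite $C\in\C^{M\times M}$ and a subspace
$E\subseteq\C^{M\times N}$ with orthonormal basis $(X_j)$, put
\[
 \phi_E(C)=\log\det\big(\langle CX_j,X_k\rangle\big)_{j,k},\qquad
 \Psi(C)=\int\phi_{V(\lambda)}(C)\,d\lambda-\theta\log\det C,
\]
with $\phi_{\{0\}}=0$. Using an arbitrary basis of $E$ changes $\phi_E$
by a constant. The function $\Psi$ is continuous, and $\Psi(I)=0$. We
claim that it attains its minimum on $\{0<C\le I\}$.

Write $C=e^{-sY}$ with $s\ge0$, $Y\ge0$ and $\|Y\|_{\rm op}=1$. By the
Cauchy--Binet formula, $\phi_E(e^{-sY})$ is the logarithm of a positive
combination of exponentials in $s$. So $\Psi(e^{-sY})$ is convex in
$s$. Let $W_y$ be the sum of the eigenspaces of $Y$ with eigenvalue
greater than $y$. Choose a basis $(X_j)$ of $E$ that contains a basis
of each $E_{W_y}$. Let $y_j$ be the least eigenvalue of $Y$ whose
eigenprojection does not annihilate $X_j$. As $s\to\infty$, the
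matrices $e^{sy_j/2}e^{-sY/2}X_j$ converge to linearly independent
limits. Therefore
\[
 \frac1s\,\phi_E(e^{-sY})\longrightarrow-\sum_jy_j
 =-\int_0^1\dim E_{W_y}\,dy .
\]
The left side is bounded in modulus by $q$, so dominated convergence
gives
\[
 \lim_{s\to\infty}\frac{\Psi(e^{-sY})}s
 =\int_0^1\Big(\theta\dim W_y-\int\dim V(\lambda)_{W_y}\,d\lambda\Big)dy
 \ge(\theta-\rho(V))\tr Y>0 .
\]
By convexity in $s$ and compactness in $Y$, there is $s_1$ such that
$\Psi(e^{-sY})>0$ for all $Y$ and all $s\ge s_1$. This proves the
claim.

Let $G^2$ be a minimizer, with $G$ positive definite. For $Y\ge0$ and
small $s>0$, the matrix $G(I-sY)G$ is admissible. Using bases
$(X_j)$ for which $(GX_j)$ is orthonormal, we find
\[
 0\le\Psi\big(G(I-sY)G\big)-\Psi(G^2)
 =s\,\tr\big(Y(\theta I-\Sigma(GV))\big)+O(s^2).
\]
Hence $\Sigma(GV)\le\theta I$.
\end{proof}

For Lemma~\ref{lem:small} we need the following result of Marcus,
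Spielman and Srivastava \cite[Theorem 1.4]{MSS}.

\begin{theorem}\label{thm:MSS}
Let $v_1,\dots,v_n$ be independent random vectors in $\C^d$, each
taking finitely many values, with $\sum_j\mathbb E\,v_jv_j^*=I$ and
$\mathbb E\|v_j\|^2\le\eps$ for all $j$. Then
$\|\sum_jv_jv_j^*\|_{\rm op}\le(1+\sqrt\eps)^2$ with positive
probability.
\end{theorem}

It has the following consequence, a simple case of the selector
theorems in \cite{Bow}.

\begin{lemma}\label{lem:half}
Let $(v_z)$ be a countable frame for a Hilbert space, with lower frame
bound $c$ and $\|v_z\|^2\le c/40$. Given any family of disjoint pairs
of indices, one can delete one index from each pair so that the
remaining vectors have lower frame bound $c/4$.
\end{lemma}

\begin{proof}
Let $\mathsf S$ be the frame operator and $u_z=\mathsf S^{-1/2}v_z$.
Then $\sum_zu_zu_z^*=I$ and $\|u_z\|^2\le1/40$. Consider finitely many
of the pairs. For each of them take the random vector $\sqrt2\,u_z$,
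with $z$ uniform in the pair. On the span of these vectors the
covariances sum to at most $I$. We reach $I$ by adding nonrandom
vectors of squared norm at most $1/20$. By Theorem~\ref{thm:MSS}, some
choice of one $z$ from each pair has
$\sum u_zu_z^*\le\frac12(1+20^{-1/2})^2I\le\frac34I$. A diagonal
argument extends this to all pairs. Deleting the chosen indices leaves
a frame operator that is at least $\mathsf S/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
All constants in this proof depend only on $R$ and $Q_1$. Let
$K_0\ge RQ_1$ be a power of two. For $b\in\Z$ let
\[
 X_b=bQ+\{l/K_0:\ 0\le l<K_0\},\qquad
 Z=\Big(\bigcup_bX_b\Big)\times\frac1{R'}\Z .
\]
Write $\tilde\eta(z)=\int\eta\,e_z$. There are $c_1,c_2>0$ with
\begin{equation}\label{eq:sampling}
 c_1\|\eta\|^2\le\sum_{z\in Z}|\tilde\eta(z)|^2\le c_2\|\eta\|^2,
 \qquad\eta\in L^2(\Omega).
\end{equation}
Indeed, in the variable $t$ this is Parseval's identity on $[0,R']$. In
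the variable $\nu$, we split $[0,K_0/Q)$ into intervals of length $1/Q$
and apply Parseval's identity in $b$. This reduces \eqref{eq:sampling}
to bounds for the Vandermonde matrix
$(e^{2\pi ilk/(QK_0)})_{0\le l,k<K_0}$, which is invertible and
continuous in $Q\in[R',Q_1]$.

Let $h$ be a power of two, to be fixed below, and put
$c_3=c_1/(4hK_0)^2$ and $\delta=c_3/40$. The functions
$\mathbf 1_D\overline{e_z}$, $z\in Z$, form a frame for $L^2(D)$ with
lower bound $c_1$, and their squared norms are at most $\delta$. Divide
$Z$ into cells, each the product of one $X_b$ and $2h$ consecutive
frequencies. Applying Lemma~\ref{lem:half} $\log_2(2hK_0)$ times, with
pairs inside the cells, leaves one point in each cell. Now pair two
remaining points if they belong to the same $b$ and their frequencies
differ by less than $h/R'$. These pairs are disjoint, and we apply the
lemma once more. We obtain $Z'\subseteq Z$ such that
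\begin{equation}\label{eq:sparse}
 \sum_{z\in Z'}|\tilde\eta(z)|^2\ge c_3\|\eta\|^2,\qquad\eta\in L^2(D),
\end{equation}
and such that distinct points of $Z'$ with the same $b$ differ in
frequency by at least $h/R'$.

Let $\psi\ge0$ be smooth and supported in $[0,1/(6R)]$, with
$\int\psi=1$. Then $|\widehat\psi|\ge1/2$ on $[-R,R]$. Define
\[
 f=\sum_{z\in Z'}\pi(z)\psi\in\Sc'(\R).
\]
Let $H$ have spreading function $\eta\in L^2(\Omega)$. For $k\in\Z$ put
$\eta_k(t,\nu)=\eta(t,\nu)\widehat\psi(k/R'-\nu)$, so that
$\|\eta_k\|\le C(1+|k|)^{-3}\|\eta\|$. For $x\in X_b$, the function
$H\pi(x,\xi')\psi$ vanishes outside $I_b=bQ+[0,R']$. Its Fourier
transform at $\xi=\xi'+k/R'$ equals
$e^{-2\pi i\xi x}\,\tilde\eta_k(x,\xi)$.

For $b\in\Z$ and $\xi\in\frac1{R'}\Z$ there is at most one $x\in X_b$
with $(x,\xi-k/R')\in Z'$. Let
$y_k(b,\xi)=e^{-2\pi i\xi x}\,\tilde\eta_k(x,\xi)$ if there is one, and
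$y_k(b,\xi)=0$ otherwise. By \eqref{eq:sampling},
$\|y_k\|_{\ell^2}\le\sqrt{c_2}\,\|\eta_k\|$. Parseval's identity on the
intervals $I_b$ gives
\[
 R'\,\|Hf\|_{L^2}^2=\Big\|\sum_{k\in\Z}y_k\Big\|_{\ell^2}^2 .
\]
This holds first for finite partial sums of $f$, and then for $f$
because $\sum_k\|y_k\|_{\ell^2}<\infty$. Assertion 1 follows.

Now let $\eta\in L^2(D)$. Restrict the sequences to those $(b,\xi)$ for
which $X_b\times\{\xi\}$ meets $Z'$. There $y_k=0$ for $0<|k|<h$. By
\eqref{eq:sparse}, applied to $\eta_0$,
\[
 \sqrt{R'}\,\|Hf\|_{L^2}
 \ge\sqrt{c_3}\,\|\eta_0\|-\sum_{|k|\ge h}\|y_k\|_{\ell^2}
 \ge\Big(\frac{\sqrt{c_1}}{8K_0h}-\frac{C'}{h^2}\Big)\|\eta\| ,
\]
where $C'$ does not depend on $h$. Fixing $h$ so large that the bracket
is positive proves assertion~2.
\end{proof}

\end{document}
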